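\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Strong asymptotic stability of leftons]{Strong asymptotic stability of leftons and lefton trains for the $b$-family of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $b<-1$, we prove that leftons and ordered trains of leftons of the $b$-family of equations are asymptotically stable in the energy space, which consists of the momentum densities $m\ge0$ with $m^{-1/(2b)}\in H^1(\R)$. No weight is imposed, and the convergence is strong near each lefton. For a class of data containing the one treated by Wu, Liu and Wang, we upgrade their weak convergence to strong convergence in $H^1(\R)\cap L^1(\R)$, and we compute the final amplitude and the asymptotic position from the data. It follows that leftons are orbitally unstable in the unweighted $H^1$ norm of $m$, contrary to an expectation of Hone and Lafortune. The proofs rest on a nonlinear virial identity in the mass coordinate and on monotonicity formulae in a Lagrangian coordinate.
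\end{abstract}

\maketitle

\section{Introduction}\label{s1}
This paper concerns the large time behavior of solutions of the $b$-family of equations \cite{DHH,HS},
\begin{equation}\label{bfe}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},\qquad (t,x)\in\R\times\R,
\end{equation}
where $u=\frac12e^{-|\cdot|}*m$. The integrable members of the family are the Camassa--Holm equation ($b=2$) \cite{CH} and the Degasperis--Procesi equation ($b=3$) \cite{DP}. Their peakons are asymptotically stable by the work of Molinet \cite{Mo1,Mo2}, and smooth Camassa--Holm solitons and multi-solitons are treated in \cite{CLLW}.

We assume throughout that $b<-1$, and set
\[
\beta=-b>1,\qquad \nu=\frac{\beta-1}{2},\qquad \kappa=\frac{\beta+1}{2}.
\]
In this range \eqref{bfe} has the stationary solution $(u,m)=(q,Q)$, where
\[
q(x)=\big(\kappa\sech^2\nu x\big)^{1/(2\nu)},\qquad Q=q-q''=q^\beta .
\]
The equation is invariant under translations, under $m\mapsto\gamma m(\gamma t,x)$ and under $(t,x)\mapsto(-t,-x)$. The stationary solutions $\gamma Q(\cdot-x_*)$, $\gamma>0$, are called \emph{leftons}. Holm and Staley \cite{HS} observed numerically that localized data break up into a train of leftons; see also \cite{CPKL}.

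The rigorous results so far concern one lefton and perturbations that are small in the exponentially weighted norm
\[
\|v\|_{\mathcal Z}=\Big(\int(v^2+v_x^2)\,Q^{\frac1\beta-2}\dd x\Big)^{1/2}+\sup_{\R}\frac{|v|}{Q}.
\]
Hone and Lafortune \cite{HL} proved that if $\|m_0-Q\|_{\mathcal Z}$ is small, then $m(t)$ stays close in $H^1$ to the translates of $Q$. They expected closeness of the data in $H^1$ to be enough \cite[Section 4]{HL}. Under the same smallness assumption in $\mathcal Z$, the main theorem of Wu, Liu and Wang \cite{WLW} states that $m(t,\cdot+\rho(t))\rightharpoonup\gamma Q$ weakly in $H^1$, for some $\gamma$ and some $\rho$ with $\rho'\to0$. It also gives strong convergence in a region $x>ct$ with $c>0$. Since $\rho(t)=o(t)$, that region does not contain the lefton.

We work in the class dictated by the conservation laws. In terms of $\phi=m^{1/(2\beta)}$, the conserved quantities denoted by $E$ and $F_2$ in \cite{WLW} are
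\[
E(\phi)=\int\phi^{2\beta}\dd x=\int m\dd x,\qquad F(\phi)=\int(\phi^2+4\phi_x^2)\dd x .
\]
We call them the mass and the energy, and define the energy space
\[
\cX=\{m\ge0:\ m^{1/(2\beta)}\in H^1(\R)\}\subset H^1(\R)\cap L^1(\R).
\]
Every nonnegative $m_0\in H^1\cap L^1$ generates a unique global solution $m\in C(\R;H^1)\cap C^1(\R;L^2)$ \cite{EY}. If $m_0\in\cX$, then $\phi\in C(\R;H^1)$ and $E,F$ are conserved (see the Appendix). The lefton $\gamma Q$ corresponds to $\Phi_\gamma=\gamma^{1/(2\beta)}\Phi$, where $\Phi=q^{1/2}$ solves $\Phi-4\Phi''=\frac\beta\kappa\Phi^{2\beta-1}$. The leftons are therefore the extremals of a Sobolev inequality, and the following classical fact applies.

\begin{proposition}[\cite{Na,Li}]\label{gn}
Let $\gamma>0$. Every $0\le\phi\in H^1(\R)$ satisfies
\[
E(\phi)/E(\Phi_\gamma)\le\big(F(\phi)/F(\Phi_\gamma)\big)^\beta .
\]
If $\phi_n\ge0$, $\limsup F(\phi_n)\le F(\Phi_\gamma)$ and $\liminf E(\phi_n)\ge E(\Phi_\gamma)$, then suitable translates of $\phi_n$ converge to $\Phi_\gamma$ in $H^1$.
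\end{proposition}

\emph{Notation.} We write $w=\phi^2=m^{1/\beta}$, $M=\int_{-\infty}^xm$, and
\[
L=u-u_x=\int_{-\infty}^xe^{s-x}m\dd s,\qquad R=u+u_x=\int_x^\infty e^{x-s}m\dd s,\qquad P=LR .
\]
These functions are nonnegative, and
\begin{equation}\label{LR}
L_x=m-L,\quad R_x=R-m,\quad P_x=2u_xm,\quad M_t=-j,\quad\text{where } j=um-\kappa P .
\end{equation}

\subsection{Statement of the main results}
Our first theorem gives asymptotic stability in the energy space. The case $N=1$ is that of a single lefton.

\begin{theorem}\label{thmA}
Let $b<-1$, $N\ge1$, $\gamma_1^0>\dots>\gamma_N^0>0$ and $\epsilon>0$. There is $\delta>0$ with the following property. If $m_0\in\cX$ and
\begin{equation}\label{data}
\Big\|\phi_0-\sum_{i=1}^N\Phi_{\gamma_i^0}(\cdot-x_i)\Big\|_{H^1}<\delta\quad\text{for some $x_i$ with}\quad x_{i+1}-x_i>\frac1\delta,
\end{equation}
then there are $\rho_i\in C^1([0,\infty))$ and $\gamma_i>0$, with $|\gamma_i-\gamma_i^0|<\epsilon$, such that:
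\begin{enumerate}
\item $\|\phi(t)-\sum_i\Phi_{\gamma_i^0}(\cdot-\rho_i(t))\|_{H^1}<\epsilon$ for all $t\ge0$.
\item As $t\to+\infty$, we have $\rho_i'\to0$, $\rho_{i+1}-\rho_i\to+\infty$, and
\[
\phi(t,\cdot+\rho_i(t))\to\Phi_{\gamma_i}\quad\text{strongly in }H^1_{\rm loc}(\R).
\]
\item If $m_0>0$ everywhere, then for every $A\in\R$,
\[
\lim_{t\to+\infty}\Big\|\phi(t)-\sum_{i=1}^N\Phi_{\gamma_i}(\cdot-\rho_i(t))\Big\|_{H^1(x<\rho_N(t)+A)}=0 .
\]
\end{enumerate}
\end{theorem}

Since $2\beta>2$, the same convergences hold for $m$, with $\gamma_iQ$ in place of $\Phi_{\gamma_i}$. Under a condition on the tails, $m$ converges on the whole line and the limit can be identified.

\begin{theorem}\label{thmB}
Let $b<-1$ and $K\ge1$. There is $\delta>0$ with the following property. Let $m_0\in\cX$ satisfy $\|\phi_0-\Phi\|_{H^1}<\delta$ and
\begin{equation}\label{tail}
m_0\le KQ\ \text{ on }\R,\qquad \frac{m_0(x)}{Q(x)}\le K\frac{m_0(x')}{Q(x')}\ \text{ for }x\le x'\le0 .
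\end{equation}
Then, with $\rho=\rho_1$ from Theorem \ref{thmA},
\begin{equation}\label{full}
\lim_{t\to+\infty}\|m(t)-\gamma Q(\cdot-\rho(t))\|_{H^1(\R)\cap L^1(\R)}=0,\qquad \gamma=\frac{\int m_0}{\int Q}.
\end{equation}
Moreover, the limit points of $\gamma e^{-\beta\rho(t)}$ as $t\to+\infty$ are exactly the limit points of $m_0(x)/Q(x)$ as $x\to-\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{thmB} covers all data that are close to $Q$ in $\mathcal Z$. Indeed, if $m_0=(1+v)Q$ and $\|Qv\|_{\mathcal Z}\le\frac12$, then \eqref{tail} holds with $K=3$. Also $\|\phi_0-\Phi\|_{H^1}\le C\|Qv\|_{\mathcal Z}$, because $\phi_0=(1+v)^{1/(2\beta)}\Phi$ and $\int\Phi^2(v^2+v_x^2)\le C\|Qv\|_{\mathcal Z}^2$.

The position $\rho(t)$ has a finite limit if and only if $m_0/Q$ has a positive limit at $-\infty$. For $m_0=(1+\epsilon\sin x)Q$ it oscillates forever. For compactly supported data satisfying the hypotheses it tends to $+\infty$.
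\end{remark}

\begin{remark}
These modes of convergence cannot be improved in general. By the conservation laws and Proposition \ref{gn}, $\phi(t,\cdot+\rho(t))$ converges to some $\Phi_\gamma$ in $H^1(\R)$ only if $m_0$ is a lefton. The convergence \eqref{full} fails for positive data arbitrarily close to $Q$ in the energy space: apply Theorem \ref{thmA} with $N=2$ and small $\gamma_2^0$ to $\phi_0=\Phi+\Phi_{\gamma_2^0}(\cdot-x_2)$. The same example shows that $\delta$ must depend on $K$. Positivity is needed in (3), because the energy to the left of a zero of $m$ is conserved.
\end{remark}

Reversing time in \eqref{full} disproves the expectation of \cite{HL} mentioned above.

\begin{corollary}\label{cor}
Let $b<-1$. There are $c>0$, positive solutions $m_n$ with data in $\cX$, and times $t_n>0$, such that $m_n(0)\to Q$ in $H^1\cap L^1$, while $m_n(t_n)$ is at $H^1$-distance at least $c$ from every lefton.
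\end{corollary}

The rigidity result behind these theorems is the following.

\begin{theorem}[Nonlinear Liouville theorem]\label{nlt}
Let $b<-1$ and $K\ge1$. There is $\epsilon>0$ with the following property. Let $m\in C^1(\R^2)$ be a positive solution of \eqref{bfe} and let $\rho\in C(\R)$. Suppose that $\{\phi(t,\cdot+\rho(t)):t\in\R\}$ is relatively compact in $H^1$, and that for all $(t,x)$,
\begin{equation}\label{lh}
|m(t,x+\rho(t))-Q(x)|\le\epsilon,\qquad
\Big|\frac{m_x}{m}(t,x+\rho(t))+\beta\sgn x\Big|\le Ke^{-2\nu|x|}.
\end{equation}
Then $m$ is a lefton.
\end{theorem}

The reduction of asymptotic stability to a Liouville theorem by means of monotonicity formulae is due to Martel and Merle \cite{MM}, and it is also the scheme followed in \cite{WLW}. Virial proofs of Liouville theorems go back to \cite{MM,Ma}. Our treatment of trains combines the localization idea of Martel, Merle and Tsai \cite{MMT} with the variational argument of Cazenave and Lions \cite{CL}. We use no result of \cite{WLW}.

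Two difficulties are specific to leftons. First, a lefton does not move and $u$ vanishes at infinity, so no difference of velocities in $x$ separates it from the radiation. We therefore use the Lagrangian label $y=\int\dd x/w$, the potential of the conserved density $m^{1/b}$ introduced in \cite{DHH}. In this coordinate the lefton $\gamma Q$ travels to the left with speed $\gamma^{1-1/\beta}$, while small waves are almost at rest. Second, the equation is nonlocal. We deal with this by comparing $m$ and $Q$ at points that have the same mass to their left. This gives an exact virial identity, whose coercivity follows from an elementary computation for all $b<-1$, without spectral analysis.

The resolution of arbitrary large data into leftons is not proved here and remains open. We also do not treat momentum densities that change sign.

Theorem \ref{nlt} is proved in Section \ref{s2}. Section \ref{s3} contains the monotonicity formulae and the orbital stability of trains. Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor} are proved in Section \ref{s4}. The Lagrangian identities are verified in the Appendix.

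\section{Nonlinear Liouville property}\label{s2}
Let $m$ be as in Theorem \ref{nlt}. Then $\phi\in C(\R;H^1)$, so $E$ and $F$ are conserved. By \eqref{lh}, $m\le C_Ke^{-\beta|x-\rho|}$, and hence $\int m\to\int Q$ as $\epsilon\to0$. After a scaling we may assume that $\int m=\int Q$. We define the mass coordinate $\xi$, and the function $a(t,\xi)$, by
\begin{equation}\label{mass}
M(t,x(t,\xi))=\int_{-\infty}^\xi Q,\qquad 1+a=x_\xi=\frac{Q(\xi)}{m(t,x(t,\xi))}.
\end{equation}
In this section all functions are regarded as functions of $(t,\xi)$, a prime denotes $\partial_\xi$, and $q,Q$ are evaluated at $\xi$. Put $\tau=\tanh\nu\xi$ and $\omega=1-\tau^2$, so that
\[
q'=-\tau q,\qquad \tau'=\nu\omega,\qquad \omega'=-2\nu\tau\omega,\qquad Q=\kappa\omega q .
\]

\subsection{Virial identity and coercivity}

\begin{lemma}\label{small}
We have $|a|\le C_Ke^{-2\nu|\xi|}$. Moreover, $\eta:=\sup_t(\|a\|_{L^\infty}+\|a\|_{L^1})$ tends to $0$ as $\epsilon\to0$ with $K$ fixed.
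\end{lemma}
\begin{proof}
Fix $t$ and translate so that $\rho(t)=0$. Integrating \eqref{lh} gives $m=c_-\exp(\beta x+O(e^{2\nu x}))$ for $x\le0$, with $\log c_-=O(1)$. Hence $\beta M=m\exp(O(e^{2\nu x}))$ there. The same estimates hold for $Q$. For $\xi\le-C_K$ we deduce from \eqref{mass} that $x=\xi+O(1)$ and $1+a=\exp(O(e^{2\nu\xi}))$. For $\xi\ge C_K$ we use $E-M$ in the same way. On bounded intervals, $a\to0$ uniformly as $\epsilon\to0$, because $m\to Q$ in $L^1\cap L^\infty$.
\end{proof}

For the lefton $Q$ one has $L=(1+\tau)q$ and $R=(1-\tau)q$. We therefore define $l$, $r$ and $G$ by
\[
L=(1+\tau)qe^{-l},\qquad R=(1-\tau)qe^{-r},\qquad G=e^{-l-r},
\]
so that $\kappa P=qQG$. From $L=\int_{-\infty}^\xi e^{x(s)-x(\xi)}Q(s)\dd s$ and the analogous formula for $R$, we get
\begin{equation}\label{lrb}
|l|\le\int_{-\infty}^\xi|a|\le\eta,\qquad |r|\le\int_\xi^\infty|a|\le\eta .
\end{equation}
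By \eqref{LR}, $L'=Q-(1+a)L$ and $R'=(1+a)R-Q$. Equivalently,
\begin{equation}\label{ode}
l'=a-\kappa(1-\tau)(e^l-1),\qquad r'=-a+\kappa(1+\tau)(e^r-1).
\end{equation}

\begin{lemma}\label{vir}
The function $\Theta=\beta(1+a)^{1+1/\beta}-\beta-(\beta+1)a$ satisfies
\begin{equation}\label{virial}
q^{-1}\Theta_t+(G\Theta)'=-aG' .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{mass} in $t$ gives $x_t=j/m=u-qG(1+a)$. The identities $P'=2u_xQ$ and $\kappa P=q^{\beta+1}G$ give $u_x=q'G+qG'/(\beta+1)$. Therefore
\[
a_t=(1+a)u_x-\big(qG(1+a)\big)'=-qGa'-\frac{\beta}{\beta+1}\,q(1+a)G' .
\]
We multiply by $q^{-1}\frac{\mathrm d\Theta}{\mathrm da}=q^{-1}(\beta+1)\big((1+a)^{1/\beta}-1\big)$ and obtain
\[
q^{-1}\Theta_t+(G\Theta)'=\Big(\Theta-\beta(1+a)\big((1+a)^{1/\beta}-1\big)\Big)G'=-aG' .\qedhere
\]
\end{proof}

We shall test \eqref{virial} against the bounded increasing weight $\mu(\xi)=\int_0^\xi q^2$. Set
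\[
\varrho=(1-\tau)l^2+(1+\tau)r^2,\qquad \cN(t)=\int\varrho\dd\xi .
\]
By Lemma \ref{small} and \eqref{lrb}, $\varrho$ decays exponentially. This justifies the integrations by parts below.

\begin{lemma}\label{coer}
There is $c=c(b)>0$ such that, if $\eta$ is small enough,
\[
\int\big(\mu'G\Theta-\mu aG'\big)\dd\xi\ge c\,\cN .
\]
\end{lemma}
\begin{proof}
All implicit constants in this proof depend only on $b$. Let $S=l+r$ and $D=(1+\tau)r-(1-\tau)l$. Direct expansion gives
\begin{equation}\label{alg}
\begin{gathered}
2\varrho=D^2+\omega S^2,\qquad r-l=D-\tau S,\\
(1+\tau)r+(1-\tau)l=\tau D+\omega S,\qquad (1+\tau)^2r+(1-\tau)^2l=2\tau D+\omega S .
\end{gathered}
\end{equation}
Since $\kappa+\nu=\beta$, it follows from \eqref{ode} that
\begin{equation}\label{SD}
S'=\kappa D+O(\varrho),\qquad 2a=\beta\omega S+2\kappa\tau D-D'+O(\varrho).
\end{equation}
In particular, $G=1+O(\eta)$ and $G'=O(\eta)$.

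\emph{The second term.} By \eqref{ode},
\begin{align*}
-aG'&=\kappa G\big[(1+\tau)\,a(e^r-1)-(1-\tau)\,a(e^l-1)\big],\\
a(e^r-1)&=-(e^r-1-r)'+\kappa(1+\tau)(e^r-1)^2,\\
a(e^l-1)&=(e^l-1-l)'+\kappa(1-\tau)(e^l-1)^2 .
\end{align*}
We integrate by parts and expand the exponentials. Since $|(\mu(1\pm\tau))'|\le C(1\pm\tau)$, all errors are $O(\eta\cN)$. Using \eqref{alg}, we find that, up to such errors,
\begin{align*}
-\int\mu aG'&=\kappa\int\Big[\frac{\mu'}2\varrho+\frac{\nu\mu\omega}2(r^2-l^2)+\kappa\mu\big((1+\tau)^2r^2-(1-\tau)^2l^2\big)\Big]\\
&=\int\Big[\kappa\Big(\frac{\mu'}4+\kappa\mu\tau\Big)D^2-\frac\kappa4(2\nu\mu\tau-\mu')\omega S^2+\Big(\kappa+\frac\nu2\Big)\kappa\mu\omega SD\Big].
\end{align*}
By \eqref{SD}, $\int\kappa\mu\omega SD=\frac12\int(2\nu\mu\tau-\mu')\omega S^2+O(\eta\cN)$. Hence
\begin{equation}\label{T2}
-\int\mu aG'=\int\Big[\kappa\Big(\frac{q^2}4+\kappa\mu\tau\Big)D^2+\frac\beta4(2\nu\mu\tau-q^2)\omega S^2\Big]+O(\eta\cN).
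\end{equation}

\emph{The first term.} Since $(q^2\omega)'=-2\kappa\tau q^2\omega$, \eqref{SD} yields
\[
2\int q^2\omega Sa=\beta\int q^2\omega^2S^2+\kappa\int q^2\omega D^2+O(\eta\cN).
\]
Now $G\Theta=\frac\kappa\beta a^2(1+O(\eta))$ and $a^2\ge\beta\omega Sa-\frac{\beta^2}4\omega^2S^2$. Therefore
\begin{equation}\label{T1}
\int\mu'G\Theta\ge\frac{\beta\kappa}4\int q^2\omega^2S^2-C\eta\cN .
\end{equation}

\emph{The sum.} Since $q$ decreases in $|\xi|$, we have $\nu|\mu|\ge\nu|\xi|q^2\ge|\tau|q^2$. In the sum of \eqref{T2} and \eqref{T1}, the coefficient of $\frac\beta4\omega S^2$ is thus
\[
q^2(\kappa\omega-1)+2\nu\mu\tau=q^2(\nu\omega-\tau^2)+2\nu\mu\tau\ge\nu(q^2\omega+\mu\tau).
\]
This function is bounded below on $\R$ by a positive constant, and so is the coefficient of $D^2$. The first identity in \eqref{alg} completes the proof.
\end{proof}

\subsection{Proof of nonlinear Liouville theorem}
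For each $A>0$, the function $V_A(t)=\int_{-A}^A\mu\Theta q^{-1}\dd\xi$ is bounded on $\R$. By Lemmas \ref{small}--\ref{coer},
\[
V_A'(t)\ge c\,\cN(t)-C_Ke^{-2\nu A}.
\]
As $A$ is arbitrary, there are times $t_n$ with $\cN(t_n)\to0$. Then $l(t_n)\to0$ in $L^2_{\rm loc}$. By \eqref{ode}, the bounded sequence $a(t_n)$ tends to $0$ in the sense of distributions, so $x(t_n,\xi)-x(t_n,0)\to\xi$ locally uniformly. The sequence $x(t_n,0)-\rho(t_n)$ is bounded. Hence, by \eqref{mass}, every $H^1$ limit point of $\phi(t_n,\cdot+\rho(t_n))$ is a translate of $\Phi$.

Such a limit point exists by assumption, so the conserved energy equals $F(\Phi)$. The mass equals $E(\Phi)$. By Proposition \ref{gn}, $m(t)$ is a translate of $Q$ for each $t$, and \eqref{bfe} then gives $m_t=0$. This proves Theorem \ref{nlt}.\qed

\section{Monotonicity and orbital stability}\label{s3}
Let $m_0\in\cX$. The flow of $u$ transports the connected components of $\{m>0\}$, which we simply call components. On each of them we label the particles by $y=\int\dd x/w(0,x)$. The label ranges over all of $\R$. Let $x(t,y)$ be the position of the particle $y$, and set
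\[
\theta=\log w,\qquad Z=w^{\beta+1},\qquad f=w^2+\theta_y^2 .
\]
From now on $\partial_t$ is taken at fixed $y$, unless stated otherwise. We check in the Appendix that
\begin{gather}
x_t=u,\quad x_y=w,\quad \theta_t=\tfrac12(R-L),\quad L_y=Z-wL,\quad R_y=wR-Z,\label{lag1}\\
M_t=\kappa P,\quad M_y=Z,\quad \theta_{ty}=uw-Z,\quad f_t=(2uw-Z/\kappa)_y .\label{lag2}
\end{gather}
Moreover, $Z\dd y=m\dd x$ and $f\dd y=(\phi^2+4\phi_x^2)\dd x$, and the energy of each component is conserved.

\subsection{Modulation and monotonicity}
Fix $\gamma_1^0>\dots>\gamma_N^0>0$. The constants $c,C>0$ in this section depend only on these numbers and on $b$. Let $\cU(\delta)$ be the set of nonnegative $\phi_0\in H^1$ satisfying \eqref{data}, and put
\[
c_i=(\gamma_i^0)^{1-1/\beta},\qquad c_{N+1}=0,\qquad \sigma=\tfrac1{10}\min_{1\le i\le N}(c_i-c_{i+1}).
\]

\begin{lemma}\label{mod}
Suppose that $\phi(t)\in\cU(\epsilon)$ on a time interval, with $\epsilon$ small. Then there are $C^1$ functions $\rho_i$ with $u_x(t,\rho_i(t))=0$, each of which stays in one component. If $Y_i(t)$ is the label of $\rho_i(t)$, then, uniformly as $\epsilon\to0$,
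\begin{equation}\label{close}
\Big\|\phi-\sum_k\Phi_{\gamma_k^0}(\cdot-\rho_k)\Big\|_{H^1}+|\rho_i'|+|Y_i'+c_i|=o(1).
\end{equation}
If $\ell\ge1$ and $\epsilon\le\epsilon(\ell)$, then $w\le C/\ell$ at all labels at distance at least $\ell$ from the $Y_i$ of their component.
\end{lemma}
\begin{proof}
The function $u$ is $o(1)$-close in $C^2$ to $\sum\gamma_i^0q(\cdot-x_i)$. So it has a unique critical point $\rho_i$ in $[x_i-1,x_i+1]$. This point is nondegenerate, equals $x_i+o(1)$, and does not depend on the admissible choice of the $x_i$. At fixed $x$ we have $u_{xt}=j-\frac12e^{-|\cdot|}*j$, and the implicit function theorem gives
\begin{equation}\label{rho}
\rho_i'=\frac{\frac12e^{-|\cdot|}*j-j}{u_{xx}}(t,\rho_i).
\end{equation}
Since $j$ vanishes for a lefton, $\|j\|_{L^\infty}=o(1)$. Together with $Y_i'=(\rho_i'-u)/w$, this proves \eqref{close}.

Define $A$ by $2\int_0^A\Phi_{\gamma_N^0}^{-2}\dd x=\ell$, so that $e^{-A}\le C/\ell$. For small $\epsilon$ we have $w\ge\frac12\Phi^2_{\gamma_N^0}(\cdot-\rho_i)$ on $(\rho_i-A,\rho_i+A)$. The labels of this interval therefore satisfy $|y-Y_i|<\ell$. Outside these intervals, $w\le Ce^{-A}+o(1)$.
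\end{proof}

Let $0<\vartheta\le\sigma/8$ be a small constant, to be fixed in the proof of Proposition \ref{orb}. We choose $\ell_0\ge1$ large and then $\epsilon$ small, so that $|Y_i'+c_i|\le\sigma$ and
\begin{equation}\label{far}
w^{\beta-1}\le\vartheta\quad\text{at all far labels}.
\end{equation}
Here a label is \emph{far} if it is at distance at least $\ell_0$ from the $Y_i$ of its component. Note that $Y_i'\le-9\sigma$ and $Y_{i+1}'-Y_i'\ge8\sigma$.

A \emph{front} is a moving interval $J(t)=[z(t),z(t)+\lambda(t)]$ of far labels in one component, with $\lambda\ge1$, whose endpoints are Lipschitz in $t$ with velocities in $[-2c_1,-\sigma]$. Let $\chi$ equal $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $\chi'(s)=-30s^2(1-s)^2$ on $[0,1]$. Then
\begin{equation}\label{chi}
(\chi'')^2\le C|\chi'|,\qquad (\chi')^2\le C\chi(1-\chi).
\end{equation}
To $J$ we attach the cutoff $\psi=\chi((y-z)/\lambda)$. As a function of $x$, it is extended by $1$ to the left of the component and by $0$ to its right. Define
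\begin{align*}
\cF(t,J)&=\int\psi\,(\phi^2+4\phi_x^2)\dd x+2\int\psi_y\theta_y\dd y,\\
\cE(t,J)&=\int\psi\,m\dd x=\int|\psi_y|M\dd y .
\end{align*}
The last term of $\cF$ is $O(\lambda^{-1/2})$. Its purpose is to cancel the nonlocal part of the energy flux.

\begin{lemma}\label{mono}
Along a front, for almost every $t$,
\[
\frac{\mathrm d\cF}{\mathrm dt}\le-\frac\sigma2\int|\psi_y|f\dd y+\frac C{\lambda^2},\qquad
\Big|\frac{\mathrm d\cE}{\mathrm dt}-\kappa\int|\psi_y|P\dd y\Big|\le C\vartheta\int|\psi_y|f\dd y .
\]
\end{lemma}
\begin{proof}
The other components contribute a constant to $\cF$. By \eqref{lag2} and $2-1/\kappa=\beta/\kappa$,
\[
\frac{\mathrm d\cF}{\mathrm dt}=\int\Big(\psi_tf+2\psi_{ty}\theta_y+\frac\beta\kappa|\psi_y|Z\Big)\dd y .
\]
With $s=(y-z)/\lambda$, we have $\psi_t=(z'+s\lambda')|\psi_y|\le-\sigma|\psi_y|$. By \eqref{far}, $\frac\beta\kappa Z\le2\vartheta f\le\frac\sigma4f$ on $J$. By \eqref{chi}, $|\psi_{ty}|\le C\lambda^{-3/2}|\psi_y|^{1/2}$, so that $2|\psi_{ty}\theta_y|\le\frac\sigma4|\psi_y|f+C\lambda^{-3}$ on $J$. This gives the first inequality. The second follows by differentiating $\cE=\int_0^1|\chi'(s)|M(t,z+s\lambda)\dd s$ and using \eqref{lag2} and $Z\le\vartheta f$.
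\end{proof}

\subsection{Proof of orbital stability}

\begin{proposition}\label{orb}
For every small $\epsilon>0$ there is $\delta>0$ such that $\phi_0\in\cU(\delta)$ implies $\phi(t)\in\cU(\epsilon)$ for all $t\ge0$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of solutions with $\delta\to0$, each of which leaves $\cU(\epsilon/2)$ at a first time $T$. They lie in $\cU(\epsilon)$ on $[0,T]$. We omit the index of the sequence, to which $o(1)$ now refers.

Let $\ell=\delta^{-1/2}$ and $\lambda=\ell+\sigma t$. If $\rho_i$ and $\rho_{i+1}$ lie in the same component, then $Y_{i+1}-Y_i\ge c/\delta+8\sigma t$, because $w$ is bounded. So $Y_i+[\lambda,2\lambda]$ is a front for $1\le i<N$. Denote by $\psi_i,\cF_i,\cE_i$ the associated quantities, and put
\[
d_i=\int_0^T\!\!\int|\partial_y\psi_i|f\dd y\dd t .
\]
We also set $\psi_0=\cF_0=\cE_0=0$, and $\psi_N=1$, $\cF_N=F$, $\cE_N=E$, $d_N=0$. By Lemma \ref{mono},
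\begin{equation}\label{o1}
\cF_i(T)\le\cF_i(0)-\tfrac\sigma2d_i+o(1),\qquad \cE_i(T)\ge\cE_i(0)-C\vartheta d_i .
\end{equation}
Write $F_i^0=F(\Phi_{\gamma_i^0})$ and $E_i^0=E(\Phi_{\gamma_i^0})$. Since $\psi_i-\psi_{i-1}=1$ for $|y-Y_i|\le\ell$, at $t=0$ we have $\cF_i-\cF_{i-1}=F_i^0+o(1)$ and $\cE_i-\cE_{i-1}=E_i^0+o(1)$.

Now consider $t=T$. Since $\int w^2\dd y\le F$, each of the intervals $Y_i\pm[\ell/2,\ell]$ contains a label where $w^2\le2F/\ell$. Let $I_i$ be the $x$-interval between these two labels. Let $\phi_i$ equal $\phi(T)$ on $I_i$, and continue it outside $I_i$ by its boundary values times $e^{-\operatorname{dist}(x,I_i)}$. Put
\[
h_i=\int_{\R\setminus I_i}(\psi_i-\psi_{i-1})(\phi^2+4\phi_x^2)\dd x .
\]
Only far labels contribute to $h_i$, and $m\le\vartheta\phi^2$ there. Thus, at time $T$,
\begin{equation}\label{o2}
\cF_i-\cF_{i-1}=F(\phi_i)+h_i+o(1),\qquad \cE_i-\cE_{i-1}=E(\phi_i)+O(\vartheta h_i)+o(1).
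\end{equation}

We show by induction on $i$ that $\cF_i(T)-\cF_i(0)$ and $\cE_i(T)-\cE_i(0)$ are $o(1)$. If this holds for $i-1$, then \eqref{o1} and \eqref{o2} give
\[
F(\phi_i)\le F_i^0-h_i-\tfrac\sigma2d_i+o(1),\qquad E(\phi_i)\ge E_i^0-C\vartheta(h_i+d_i)-o(1).
\]
Proposition \ref{gn} and $\beta>1$ imply $E(\phi_i)/E_i^0\le F(\phi_i)/F_i^0+o(1)$. We fix $\vartheta$ so small that these inequalities force $h_i+d_i=o(1)$. Then $\phi_i$ is $o(1)$-close in $H^1$ to some $\Phi_{\gamma_i^0}(\cdot-x_i')$, again by Proposition \ref{gn}, and \eqref{o2} completes the induction.

As $\phi_i$ is $o(1)$ in $H^1(\R\setminus I_i)$, the distance from $x_i'$ to $\R\setminus I_i$ tends to infinity. Hence $x_{i+1}'-x_i'\to\infty$. Since $\sum h_i=o(1)$, we also have $\|\phi(T)-\sum\phi_i\|_{H^1}=o(1)$. So $\phi(T)\in\cU(\epsilon/2)$, which is a contradiction.
\end{proof}

\section{Proof of asymptotic stability}\label{s4}
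Proposition \ref{orb} and Lemma \ref{mod} give part (1) of Theorem \ref{thmA}. From now on $\phi(t)\in\cU(\epsilon)$ for all $t\ge0$, with $\epsilon$ as small as we wish. The numbers $\vartheta$ and $\ell_0$ are fixed, and constants never depend on $\epsilon$.

\subsection{Convergence in the energy space}
Consider a component containing the leftons with indices $k,\dots,k'$. Its \emph{markers} are
\[
-\infty<Y_k(t)<\dots<Y_{k'}(t)<Y_{k'}(t)+4\sigma t .
\]

\begin{lemma}\label{tight}
If $Y_-<Y_+$ are consecutive markers and $\ell\ge\ell_0$, then
\[
\limsup_{t\to+\infty}\int_{Y_-+2\ell}^{Y_+-2\ell}f\dd y\le\frac C\ell .
\]
\end{lemma}
\begin{proof}
Suppose first that $Y_-$ is finite. Then $Y_-'\le-9\sigma$, $Y_+'\le-5\sigma$ and $Y_+'-Y_-'\ge4\sigma$. Let $\psi_-,\cF_-$ correspond to $Y_-+[\ell,2\ell]$, and $\psi_+,\cF_+$ to $Y_+-[\ell,2\ell]$. Take $t_1$ so large that $Y_+-Y_-\ge3\ell$ at $t_1$, and let $z_1=Y_-(t_1)+\ell$. On an interval $[t_1,t_2]$ define
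\[
\lambda=\ell+\sigma\min\{t-t_1,\,t_2-t\},\qquad z=\min\{z_1-2\sigma(t-t_1),\ Y_+-2\lambda\}.
\]
Since $Y_+-Y_-\ge3\lambda$, the interval $[z,z+\lambda]$ lies in $[Y_-+\ell,Y_+-\ell]$, and it is a front. It equals $Y_-+[\ell,2\ell]$ at $t_1$. If $t_2$ is large, it equals $Y_+-[\ell,2\ell]$ at $t_2$. As $\int\lambda^{-2}\dd t\le2/(\sigma\ell)$, Lemma \ref{mono} gives $\cF_+(t_2)\le\cF_-(t_1)+C/\ell$. Letting $t_2\to\infty$ and then $t_1\to\infty$, we obtain
\begin{equation}\label{t1}
\limsup(\cF_+-\cF_-)\le\limsup\cF_+-\liminf\cF_-\le C/\ell .
\end{equation}
If $Y_-=-\infty$, let $\psi_-=0$ on the component, and let $\cF_-$ be the constant energy to the left of the component. The same front with $z_1\to-\infty$ gives \eqref{t1} again.

Finally, put $\Psi=\psi_+-\psi_-$. For large $t$, \eqref{chi} gives $\int_{\Psi>0}\Psi_y^2/\Psi\dd y\le C/\ell$. Hence
\[
\cF_+-\cF_-=\int(\Psi f+2\Psi_y\theta_y)\dd y\ge\frac12\int\Psi f\dd y-\frac C\ell .\qedhere
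\]
\end{proof}

Fix $i$. Lemma \ref{tight} implies
\begin{equation}\label{t2}
\limsup_{t\to+\infty}\int_{2\ell\le|y-Y_i|\le2\sigma t}(f+Z)\dd y\le\frac C\ell\qquad(\ell\ge\ell_0).
\end{equation}
For large $t$, the intervals $J^\pm=Y_i\pm[\sigma t,2\sigma t]$ are fronts. Let $\psi^\pm$ be their cutoffs. Since $\cF$ and $\cE$ are bounded, Lemma \ref{mono} shows that
\begin{equation}\label{t3}
\int^{\infty}\!\!\int|\psi^\pm_y|(f+P)\dd y\dd t<\infty,\qquad\text{and}\qquad \lim_{t\to+\infty}\cE(t,J^\pm)\ \text{ exist}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1. The limit object.} Let $t_n\to+\infty$. Denote by $\theta_n,L_n,R_n,\dots$ the functions $\theta,L,R,\dots$ evaluated at $(t_n+t,Y_i(t_n)+y)$. Define $x_n$ in the same way from $x-\rho_i(t_n)$.

The functions $L,R$ are bounded and uniformly Lipschitz in $(t,y)$. This follows from \eqref{LR} and \eqref{lag1}, since at fixed $x$ one has $L_t=-j+\int_{-\infty}^xe^{s-x}j\dd s$, and similarly for $R$. The quantities $x_t$, $x_y$, $\theta_t$, $\|\theta_y\|_{L^2}$ and $\theta_n(0,0)$ are bounded as well. Along a subsequence, $(x_n,\theta_n,L_n,R_n)$ therefore converges locally uniformly on $\R^2$ to a solution of \eqref{lag1}. Also, $Y_i(t_n+t)-Y_i(t_n)$ converges to a Lipschitz function $Y$ with $Y'\le-9\sigma$.

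In the rest of Step 1 and in Steps 2 and 3, letters without the index $n$ denote the limit, and $d=1+|y-Y(t)|$. By \eqref{t2}, weak lower semicontinuity and $2|w_y|\le f$,
\begin{equation}\label{l1}
\int_{|y-Y(t)|\ge\ell}f\dd y\le\frac C{1+\ell}\quad(\ell\ge0),\qquad w\le\frac Cd .
\end{equation}

We claim that
\begin{equation}\label{l2}
L\le\int_{-\infty}^yZ,\qquad R\le\int_y^\infty Z .
\end{equation}
For $y'<y$ and $\zeta=e^{x_n(y')-x_n(y)}$, the definitions give $L_n(y)\le\int_{y'}^yZ_n+\zeta L_n(y')$ and $\zeta R_n(y)\le R_n(y')$. Hence
\[
L_n(y)R_n(y)\le R_n(y)\int_{y'}^yZ_n+P_n(y').
\]
We average in $y'$ over the shifted front $J^-$, with the weight $|\psi^-_y|$. By \eqref{t3}, the average of the last term tends to $0$ in $L^1_{\rm loc}(\mathrm dt)$. Using \eqref{t2}, we get $LR\le R\int_{-\infty}^yZ$ for almost every $t$, and by continuity for all $t$. Moreover $R>0$, since $R\ge0$, $R_y=wR-Z$ and $Z>0$. This proves the first inequality in \eqref{l2}. The second is obtained in the same way from $J^+$.

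\emph{Step 2. The limit is a lefton.} By \eqref{lag1},
\begin{equation}\label{l3}
(w-\theta_y)_t=Z-wL,\qquad (w+\theta_y)_t=wR-Z .
\end{equation}
By \eqref{l1} and \eqref{l2}, the first right-hand side is $O(d^{-\beta-1})$ for $y\le Y$, and the second is $O(d^{-\beta-1})$ for $y\ge Y$. By \eqref{l1}, $w\pm\theta_y\to0$ in $L^2_{\rm loc}(\mathrm dy)$ as $|t|\to\infty$. Therefore
\begin{equation}\label{l4}
w-\theta_y=\int_{-\infty}^t(Z-wL)\dd s,\qquad w+\theta_y=\int_t^\infty(Z-wR)\dd s .
\end{equation}
Since $Y'\le-9\sigma$, it follows that
\begin{equation}\label{l5}
|\theta_y+w\sgn(y-Y)|\le Cd^{-\beta}.
\end{equation}
The integrands in \eqref{l4} are bounded and uniformly H\"older continuous in $y$. So $\theta_y$ is continuous, and the functions $\theta_y(t,Y(t)+\cdot)$, $t\in\R$, are bounded and equicontinuous on compact sets.

Put $\rho(t)=x(t,Y(t))$. The values $\theta(t,Y(t))$ are bounded and $x_y=w$. Since $\beta>1$, integrating \eqref{l5} shows that $\theta+|x-\rho|$ is bounded. Thus $|\partial_ye^{|x-\rho|}|=we^{|x-\rho|}$ lies between two positive constants, and $w$, $e^{-|x-\rho|}$ and $1/d$ are comparable. In particular, $x(t,\cdot)$ maps $\R$ onto $\R$.

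Regard $m^*=w^\beta$ as a function of $(t,x)$. It is positive and of class $C^1$. The functions $L,R$ are bounded solutions of $L_x=m^*-L$ and $R_x=R-m^*$, so $u=\frac12(L+R)=\frac12e^{-|\cdot|}*m^*$. Hence \eqref{lag1} says that $m^*$ solves \eqref{bfe}. Dividing \eqref{l5} by $w$, we find
\[
|m^*_x/m^*+\beta\sgn(x-\rho)|\le Cd^{1-\beta}\le Ce^{-2\nu|x-\rho|},
\]
with $C$ independent of $\epsilon$. This bound and the equicontinuity above give the compactness required in Theorem \ref{nlt}.

Finally, $m^*$ is the locally uniform limit of $m(t_n+t,x+\rho_i(t_n))$. By \eqref{close} and the uniform decay of $m^*$, the difference $m^*(t,\cdot+\rho(t))-\gamma_i^0Q$ tends to $0$ uniformly as $\epsilon\to0$. For small $\epsilon$, Theorem \ref{nlt} applies after a scaling, and $m^*$ is a lefton. Since $u_x$ vanishes at $(t,x)=(0,0)$, we have $m^*=\gamma_iQ$, with $\gamma_i$ close to $\gamma_i^0$. By \eqref{t2},
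\[
\gamma_i\int Q=\lim_{n\to\infty}\big(\cE(t_n,J^+)-\cE(t_n,J^-)\big).
\]
By \eqref{t3}, $\gamma_i$ does not depend on the sequence $t_n$.

\emph{Step 3. Strong convergence.} For $T>0$, the first identity in \eqref{l3} gives
\[
(w_n-\partial_y\theta_n)(0)=(w_n-\partial_y\theta_n)(-T)+\int_{-T}^0(Z_n-w_nL_n)\dd s .
\]
Fix a bounded interval of labels. The integral converges uniformly on it as $n\to\infty$. By \eqref{t2}, the upper limit of the $L^2$ norm of the first term on the right is $O(T^{-1/2})$ as $T\to\infty$. Comparing with \eqref{l4}, we see that $\partial_y\theta_n(0)\to\theta_y(0)$ in $L^2_{\rm loc}$. So the energy between any two fixed labels converges to that of the limit. Together with weak convergence, this gives $\phi(t_n,\cdot+\rho_i(t_n))\to\Phi_{\gamma_i}$ in $H^1_{\rm loc}$. The sequence $t_n$ was arbitrary, so the convergence holds as $t\to+\infty$.

\emph{Step 4. Conclusion.} It follows that $u(t,\cdot+\rho_i)\to\gamma_iq$ in $C^2_{\rm loc}$, and that the bounded functions $j(t,\cdot+\rho_i)$ tend to $0$ locally uniformly. By \eqref{rho}, $\rho_i'\to0$. Since $q$ has only one critical point and $\rho_{i+1}-\rho_i\ge1$, we also get $\rho_{i+1}-\rho_i\to+\infty$. This proves (2).

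If $m_0>0$, there is only one component. By (2), the labels $|y-Y_i|\le2\ell$ fill an interval with endpoints $\rho_i\pm A_i(\ell)+o(1)$, where $A_i(\ell)\to\infty$ as $\ell\to\infty$. On these intervals we have convergence in $H^1$. On the rest of $\{y\le Y_N+2\ell\}$, the energy is asymptotically at most $C/\ell$, by Lemma \ref{tight}. Letting $\ell\to\infty$ proves (3).
\end{proof}

\subsection{Convergence on the whole line}

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $N=1$ and $\gamma_1^0=1$, and write $Y=Y_1$ and $\gamma=\gamma_1$. Constants $C_K$ depend only on $b$ and $K$. By \eqref{tail}, $m$ vanishes to the left of the component of the lefton.

\emph{Step 1. The left tail.} On this component put $g=we^{-x}$ and $g_0(y)=g(0,y)$. By \eqref{lag1},
\[
g=-(e^{-x})_y,\qquad g(t,y)=g_0(y)\exp\Big(-\int_0^tL(s,y)\dd s\Big).
\]
Let $\ell$ be large, and let $\epsilon$ be small depending on $\ell$. Since $q$ is comparable to $e^x$ for $x\le0$, \eqref{tail} gives
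\begin{equation}\label{g0}
g_0(y)\le C_Kg_0(y')\qquad\text{for }y\le y'\le Y(0)-\ell .
\end{equation}
The function $B(t)=\sup_{y\le Y(t)-\ell}\int_0^tL(s,y)\dd s$ is continuous, and $B(0)=0$. Suppose that $B\le1$ on $[0,T]$. Then $g(t,y)\le C_Kg(t,y')$ for $t\le T$ and $y\le y'\le Y(t)-\ell$. Integrating in $y'$ gives $(Y-\ell-y)\,g(t,y)\le C_Ke^{-x(t,y)}$, that is, $(Y-\ell-y)\,w\le C_K$. Also $w\le C/\ell$ by Lemma \ref{mod}. Hence, for $y\le Y(t)-\ell$,
\begin{equation}\label{left}
w\le\frac{C_K}{Y-y},\qquad L\le M\le\frac{C_K}{(Y-y)^{\beta}},\qquad \int_0^tL\dd s\le\frac{C_K}{(Y-y)^{\beta-1}},
\end{equation}
where the last bound uses $Y'\le-9\sigma$. Fix $\ell=\ell(K)$ so that this bound gives $B\le\frac12$. By continuity, $B\le\frac12$ and \eqref{left} hold for all $t\ge0$.

By \eqref{close}, the value of $ge^{\rho}=we^{\rho-x}$ at the label $Y(t)-\ell$ lies between two positive constants depending only on $b$. So $e^{-\rho(t)}$ is comparable to $g_0(Y(t)-\ell)$. Since $Y$ decreases, \eqref{g0} yields
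\begin{equation}\label{drift}
\rho(s)\le\rho(t)+C_K\qquad\text{for }0\le s\le t .
\end{equation}

\emph{Step 2. The right tail.} Let $\alpha=\frac12(1+1/\beta)$, so that $\alpha<1<\alpha\beta$. Along every particle path in $\{m>0\}$,
\begin{equation}\label{al}
\partial_t\log(we^{\alpha x})=\tfrac12\big((1+\alpha)R-(1-\alpha)L\big).
\end{equation}
The right-hand side is bounded, so $H(t)=\sup_xwe^{\alpha(x-\rho(t))}$ is finite and continuous. By \eqref{tail}, $H(0)\le C_K$.

Suppose that $H\le K_1$ on $[0,T]$. For $x\ge\rho$ we then have $R\le K_1^\beta e^{-\alpha\beta(x-\rho)}$, while $L\ge ce^{-(x-\rho)}$. So there is $A=A(K_1)$ such that \eqref{al} is negative for $x\ge\rho+A$. For $x\le\rho+A$, \eqref{close} gives $we^{\alpha(x-\rho)}\le C$, provided that $\epsilon$ is small depending on $A$.

Follow a particle backward from time $t\le T$, until it meets the set $\{x\le\rho+A\}$ or reaches time $0$. If this happens at time $s$, then by \eqref{drift},
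\[
(we^{\alpha x})(t)\le(we^{\alpha x})(s)\le C_Ke^{\alpha\rho(s)}\le C_K'e^{\alpha\rho(t)},
\]
where $C_K'$ does not depend on $K_1$. Taking $K_1=2C_K'$, we conclude by continuity that
\begin{equation}\label{right}
w(t,x)\le C_K'e^{-\alpha(x-\rho(t))}\qquad\text{for all }t\ge0,\ x\in\R .
\end{equation}

\emph{Step 3. Proof of \eqref{full}.} Since $x_y=w\le C$, we have $Y-y\ge c(\rho-x)$ for $y\le Y$. So \eqref{left} and \eqref{right} imply
\[
\lim_{A\to\infty}\ \sup_{t\ge0}\Big(\sup_{|x-\rho|>A}w+\int_{|x-\rho|>A}m\dd x\Big)=0 .
\]
Moreover, $m^2+m_x^2\le Cw^{2\beta-1}(\phi^2+4\phi_x^2)$, and $F$ is conserved. Hence the norm of $m$ in $H^1\cap L^1$ of $\{|x-\rho|>A\}$ tends to $0$ as $A\to\infty$, uniformly in $t$. With Theorem \ref{thmA}(2), this proves the convergence in \eqref{full}. Conservation of mass gives the value of $\gamma$.

\emph{Step 4. The position.} Fix $\ell'\ge\ell$, and define $x'<0$ by $\int_{x'}^0\Phi_\gamma^{-2}\dd x=\ell'$. By Theorem \ref{thmA}(2),
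\[
g(t,Y(t)-\ell')\,e^{\rho(t)}\to\gamma^{1/\beta}q(x')e^{-x'} .
\]
At this label, $|\log(g/g_0)|\le C_K(\ell')^{1-\beta}$ by \eqref{left}. Also $g_0(Y-\ell')/g_0(Y)\to1$, because $Y\to-\infty$ and $(\log g_0)_y=(\theta_y-w)(0)\in L^2(\R)$. Letting $\ell'\to\infty$, we obtain
\begin{equation}\label{pos}
g_0(Y(t))\,e^{\rho(t)}\to\gamma^{1/\beta}\lim_{x\to-\infty}q(x)e^{-x}.
\end{equation}
The point $p(t)=x(0,Y(t))$ decreases continuously to the left endpoint of the initial component, and $g_0(Y)=(m_0/Q)^{1/\beta}(p)\,q(p)e^{-p}$. If the endpoint is $-\infty$, then \eqref{pos} says that the ratio of $(m_0/Q)(p(t))$ to $\gamma e^{-\beta\rho(t)}$ tends to $1$. If it is finite, then $g_0(Y)\to0$ and $\rho\to+\infty$, while $m_0$ vanishes near $-\infty$. In both cases the two sets of limit points agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $m_0=(1+v)Q$, where $v\in C_c^\infty(\R)$ is small and nonzero, and $\int Qv=0$. Then $m_0$ is not a lefton, and its $H^1$-distance $c$ from the set of leftons is positive. Theorem \ref{thmB} applies with $\gamma=1$. The functions $m_n(t,x)=m(n-t,\rho(n)-x)$ solve \eqref{bfe}, and $m_n(0)\to Q$ in $H^1\cap L^1$ by \eqref{full}. On the other hand, $m_n(n)=m_0(\rho(n)-\cdot)$ is at distance $c$ from the set of leftons.
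\end{proof}

\section{Appendix}
\begin{proof}[Proof of \eqref{lag1}, \eqref{lag2} and the conservation laws]
Let $m_0\in\cX$, and let $X(t,\cdot)$ be the flow of $u\in C(\R;H^3)$. It is a $C^2$ diffeomorphism with $X_x=\exp\int_0^tu_x(s,X)\dd s$. The functions $X_x$, $1/X_x$ and $X_{xx}$ are bounded, locally uniformly in time. Integrating \eqref{bfe} along the flow gives $m(t,X)=m_0X_x^\beta$, that is,
\[
\phi(t,X)=\phi_0X_x^{1/2}.
\]
Hence $\phi\in C(\R;H^1)$, and the flow transports the components. Equation \eqref{bfe} reads $m_t+j_x=0$, and $j$ vanishes at infinity. So $E$ is conserved, and $M_t=-j$ at fixed $x$.

Near a finite endpoint $x_*$ of an initial component we have $w(0,x)\le\|\phi_0'\|_{L^2}^2|x-x_*|$. Since $w$ is also bounded, $\int\dd x/w(0,x)$ diverges at both ends of every component. So the label ranges over $\R$.

For $x(t,y)=X(t,x(0,y))$ we get $x_t=u$, $x_y=X_x\,w(0,\cdot)=w$, and $\theta_t=u_x=\frac12(R-L)$. The formulae for $L_y$, $R_y$, $M_y$ and $M_t=-j+um$ follow from \eqref{LR}. Differentiating $\theta(t,y)=\theta(0,y)+\int_0^tu_x\dd s$ in $y$ shows that $t\mapsto\theta_y$ is of class $C^1$ with values in $L^2_{\rm loc}$, and that $\theta_{ty}=wu_{xx}=uw-Z$. Consequently,
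\[
f_t=2w^2u_x+2\theta_y(uw-Z)=(2uw-Z/\kappa)_y .
\]
Since $\theta_y=w_x=2\phi\phi_x$, we have $f\dd y=(\phi^2+4\phi_x^2)\dd x$. The flux $2uw-Z/\kappa$ is bounded locally in time and tends to $0$ as $|y|\to\infty$. So the energy of each component is conserved. Finally, $\phi_x=0$ almost everywhere on $\{\phi=0\}$, and summing over the components shows that $F$ is conserved.
\end{proof}

\end{document}
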